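\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cut}{\mathrm{cut}}

\title{Coloring triangle-free graphs on surfaces in single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex triangle-free graph drawn in a surface of Euler genus $g$, and let $\psi$ be a $3$-coloring of $k$ of its vertices. We give a deterministic algorithm that decides in time $2^{O(g+k)}n^{O(1)}$ whether $\psi$ extends to a $3$-coloring of $G$. Under the Exponential Time Hypothesis, the dependence on $g$ is optimal.

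The algorithm deletes irrelevant edges until only $O(g+k)$ faces of length other than four remain. It finds these edges by computing minimum cuts in auxiliary surfaces immersed in the given one. The resulting near-quadrangulation is then handled by counting perfect matchings.
\end{abstract}

Triangles are what makes $3$-coloring of planar graphs difficult. The problem is NP-complete in general~\cite{gjs}, but by Gr\"otzsch's theorem~\cite{grotzsch}, the answer is always positive for triangle-free graphs. On other surfaces, excluding triangles leaves a non-trivial problem. For graphs of girth at least five, it can be solved by looking for finitely many obstructions~\cite{thomassen}. Once $4$-cycles are allowed, there are infinitely many minimal obstructions even in the projective plane~\cite{youngs}. Gimbel and Thomassen~\cite{gimbel} asked whether $3$-colorability of triangle-free graphs in a fixed surface can still be decided in polynomial time. The answer came at the end of a series of seven papers.

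\begin{theorem}[Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt7}]\label{thm-fixed}
For every fixed surface $\Sigma$ and integer $k$, it can be decided in linear time whether a precoloring of at most $k$ vertices of a triangle-free graph drawn in $\Sigma$ extends to a $3$-coloring.
\end{theorem}

The dependence of the running time on the surface is not quantified there. The algorithm repeatedly cuts the surface along small subgraphs, and what counts as small in each round depends on the boundary created in the previous rounds. The same paper describes a simpler algorithm for graphs in which all $4$-cycles bound faces, but the degree of its polynomial grows linearly with the genus.

Both algorithms use the fact that minimal obstructions without non-contractible $4$-cycles are \emph{near-quadrangulations}, that is, almost all their faces have length four~\cite{dkt4}. Later work gave algorithms with explicit running times for near-quadrangulations, using the duality between colorings and flows. Dvo\v{r}\'ak and Lidick\'y~\cite{dl} treated plane graphs with one precolored cycle, and Dvo\v{r}\'ak and Pek\'arek those with two.

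\begin{theorem}[Dvo\v{r}\'ak and Pek\'arek~\cite{dp}]\label{thm-dp}
Let $G$ be a connected $n$-vertex plane graph in which the cycles bounding two faces are precolored. Let $r$ be the product, over all other faces $f$, of the number of multiples of three in $\{-|f|,-|f|+2,\ldots,|f|\}$, and let $b$ be the total length of the faces of length other than four. In time $O(r(b+1)n)$, one can extend the precoloring to a $3$-coloring of $G$ or decide that this is impossible.
\end{theorem}

They applied this result to toroidal graphs. Bang, Dvo\v{r}\'ak, Heath and Lidick\'y~\cite{bdhl} extended it to all orientable surfaces and to any number of precolored vertices, using either integer programming or an enumeration that costs a factor of $n^g$. All these algorithms are exponential in the number of faces of length other than four, which in a general triangle-free graph is not bounded by any function of the genus. As far as we know, no time bound of the form $2^{g^{O(1)}}n^{O(1)}$ has been published for the general problem. Our main result gives the right dependence on the genus.

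\begin{theorem}\label{thm-main}
Given an $n$-vertex triangle-free graph $G$ drawn in a surface of Euler genus $g$ and a $3$-coloring $\psi$ of $k$ of its vertices, one can decide in time $2^{O(g+k)}n^{O(1)}$ whether $\psi$ extends to a $3$-coloring of $G$.
\end{theorem}

Here and below, the algorithms are deterministic and the constants hidden in the $O$-notation are absolute. In particular, the problem remains polynomial when the genus grows logarithmically with $n$. As with Theorem~\ref{thm-fixed}, the algorithm only decides whether an extension exists. The constant in the exponent is large, and we do not claim that the algorithm is practical.

To deal with triangles, we can delete one edge from each of them and try all colorings of the ends of the deleted edges.

\begin{corollary}
For graphs with $t$ triangles, the problem from Theorem~\ref{thm-main} can be solved in time $2^{O(g+k+t)}n^{O(1)}$.
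\end{corollary}

A standard reduction shows that the dependence on $g$ cannot be improved.

\begin{observation}
Unless the Exponential Time Hypothesis fails, $3$-colorability of triangle-free graphs given with a drawing of Euler genus $g$ cannot be decided in time $2^{o(g)}n^{O(1)}$.
\end{observation}
\begin{proof}
Under this hypothesis, $3$-colorability of connected graphs with $m$ edges cannot be decided in time $2^{o(m)}$~\cite{ipz}. Let $Q$ be the Gr\"otzsch graph with an edge $ab$ deleted. Then $Q$ is $3$-colorable, and $a$ and $b$ have the same color in each of its $3$-colorings. Replace each edge $uv$ of the input graph by a copy of $Q$, with $a$ identified with $u$ and with $b$ joined to $v$. This preserves $3$-colorability and gives a triangle-free graph with $O(m)$ edges. Any rotation system describes a drawing of this graph of Euler genus $O(m)$.
\end{proof}

Theorem~\ref{thm-main} is obtained by combining two algorithms. Let us first fix the terminology. Graphs are simple, except for duals and auxiliary graphs. A \emph{surface} is a compact connected $2$-manifold, and the components of its boundary are its \emph{cuffs}. Drawings are given by signed rotation systems. A drawing is \emph{$2$-cell} if all faces are open disks, and a \emph{$4$-face} is a disk face bounded by a $4$-cycle. Colors are elements of $\ZZ_3$.

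The first algorithm is for near-quadrangulations. Its polynomial factor is worse than in Theorem~\ref{thm-dp}, and unlike the algorithm of~\cite{bdhl}, it is exponential in the number of precolored components. On the other hand, it is single-exponential in the genus and it also applies to non-orientable surfaces.

\begin{theorem}\label{thm-quad}
Let $G$ be an $n$-vertex graph with a $2$-cell drawing in a closed surface of Euler genus $g$, such that all but $q$ faces are $4$-faces. Let $\psi$ be a $3$-coloring of a subgraph $C$ with $c$ components. In time $2^{O(g+q+c)}n^{O(1)}$, one can extend $\psi$ to a $3$-coloring of $G$ or decide that this is impossible.
\end{theorem}

The second algorithm, which is the core of the paper, reduces the general case to this one. A graph drawn in a surface with non-empty boundary is \emph{clean} if it is triangle-free, the drawing is $2$-cell, every $4$-cycle bounds a face, and every cuff is traced by a cycle of length at least five. The cycles tracing the cuffs are the \emph{rings}.

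\begin{theorem}\label{thm-reduce}
Let $G$ be a clean $n$-vertex graph in a surface of Euler genus $g$, with rings of total length $\ell$. In time $2^{O(g+\ell)}n^{O(1)}$, one can find a clean subgraph $G'$ with the same rings such that all but $O(g+\ell)$ faces of $G'$ are $4$-faces, and a $3$-coloring of the rings extends to $G'$ if and only if it extends to $G$.
\end{theorem}

A subgraph of this kind is known to exist~\cite[Lemma~5.2]{dkt6}, and the difficulty is to find it. As in~\cite{dkt7}, we show that an edge is irrelevant by exhibiting a set of faces that no obstruction can enclose cheaply. There, this is done for disks, after the surface has been cut along all short non-contractible cycles. We avoid this cutting. Instead, we choose $O(g+\ell)$ faces and cover them by regions of arbitrary topology, minimizing a weight that charges for both perimeter and topology. Everything inside a minimum cover turns out to be irrelevant.

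To compute a minimum cover, we guess how it crosses a fixed cut graph, a technique used by Chambers et al.~\cite{chambers}. We turn the guess into an auxiliary surface by the foldings of Stallings~\cite{stallings}, and solve one minimum cut problem in this surface. The argument showing that the cut projects injectively is a variant of the uncrossing used for isolating cuts~\cite{dahlhaus} and for half-integral relaxations of labeling problems~\cite{iwy}.

We prove Theorem~\ref{thm-quad} in Section~\ref{sec-match}. Minimum covers are introduced in Section~\ref{sec-regions} and computed in Section~\ref{sec-cuts}, which ends with the proof of Theorem~\ref{thm-reduce}. Section~\ref{sec-final} deals with non-facial $4$-cycles and completes the proof of Theorem~\ref{thm-main}.

\section{Flows and perfect matchings}\label{sec-match}

Let $G$, $g$, $q$, $C$, $c$ and $\psi$ be as in Theorem~\ref{thm-quad}. We can assume that $G$ has an edge. Orient the edges of $G$ arbitrarily. For a function $x:E(G)\to\{-1,1\}$ and a walk $Q$, let $\int_Q x$ be the sum of the values of $x$ along $Q$, where a value is negated when $Q$ traverses the edge backwards. For a $3$-coloring $\varphi$ and an edge $e=(u,v)$, let $\delta_\varphi(e)\in\{-1,1\}$ be congruent to $\varphi(v)-\varphi(u)$ modulo $3$. We say that $x$ is \emph{balanced} if $\int_Q x=0$ for the boundary $Q$ of every $4$-face. The following is a form of the duality of Tutte~\cite{tutte} between colorings and flows.

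\begin{lemma}\label{lemma-linear}
In polynomial time, one can find an integer $D\le g+q+c$ and vectors $b\in\ZZ_3^D$ and $a_e\in\ZZ_3^D$ for $e\in E(G)$ with the following property. A function $x:E(G)\to\{-1,1\}$ is equal to $\delta_\varphi$ for some $3$-coloring $\varphi$ extending $\psi$ if and only if $x$ is balanced, agrees with $\delta_\psi$ on $E(C)$, and satisfies $\sum_e x(e)a_e=b$.
\end{lemma}
\begin{proof}
Choose a vertex $v_i$ in the $i$-th component of $C$, and a path $Q_i$ in $G$ from $v_1$ to $v_i$. The function $x$ arises from an extension of $\psi$ if and only if
\begin{itemize}
\item it agrees with $\delta_\psi$ on $E(C)$,
\item $\int_{Q_i}x\equiv\psi(v_i)-\psi(v_1)\pmod 3$ for $i=2,\ldots,c$, and
\item $\int_Q x\equiv 0\pmod 3$ for every closed walk $Q$.
\end{itemize}
Indeed, under these conditions the extension is recovered by summing $x$ along paths from a fixed vertex.

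It suffices to check the last condition on a set of cycles spanning the cycle space over $\ZZ_3$. For a $4$-cycle, it is equivalent to $\int_Q x=0$, since $\int_Q x$ is even and at most four in absolute value. If $G$ has $F$ faces, then the cycle space has dimension $F+g-1$ by Euler's formula. As the dual of $G$ is connected, every non-trivial linear dependence among the face boundaries involves all of them. Hence, the boundaries of the $4$-faces span a subspace of dimension at least $F-q-1$, and at most $g+q$ further cycles are needed. These cycles and the paths $Q_i$ give the required equations.
\end{proof}

We now encode balanced functions by perfect matchings. The gadget for $4$-faces comes from the free-fermion case of the six-vertex model~\cite{fanwu}.

\begin{lemma}\label{lemma-gadgets}
One can construct $2^q$ graphs $H$ of size $O(|E(G)|)$, drawn in the same surface as $G$ and each having a distinguished edge $t(e,\varepsilon)$ for every $e\in E(G)$ and $\varepsilon\in\{-1,1\}$, so that the following claims hold.
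\begin{itemize}
\item[(a)] Every perfect matching of $H$ contains for each $e\in E(G)$ exactly one edge $t(e,x(e))$, and the function $x$ defined in this way is balanced.
\item[(b)] Every balanced function arises from a perfect matching of at least one of the graphs.
\end{itemize}
\end{lemma}
\begin{proof}
Place a vertex, called a \emph{port}, on each side of each edge $e$ of $G$. Each port will be \emph{active} for exactly one value of $x(e)$. Consider a $4$-face, and let $y_1,\ldots,y_4$ be the summands of $\int_Q x$ in order along its boundary $Q$. The $i$-th port of this face is active when $y_i=(-1)^i$. The ports in the other faces are active when $x(e)=1$.

Join the two ports of $e$ by a path crossing $e$. The path has length three if the ports are active for the same value of $x(e)$, and length two otherwise. A matching can cover the inner vertices of this path in exactly two ways. They correspond to the two values of $x(e)$, so that a port is covered by an edge of the path exactly when it is active. Let $t(e,\varepsilon)$ be an edge of the path used for the value $\varepsilon$; it is not used for the value $-\varepsilon$. The inactive ports have to be matched inside their faces.

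In each $4$-face, join the four ports by a $4$-cycle. The inactive ports can be matched along this cycle if and only if there are none, four, or two consecutive ones. These six cases are exactly those with $y_1+y_2+y_3+y_4=0$. This gives (a).

In each of the other $q$ faces, choose whether to add one more port, which is never active. Let $u_1,\ldots,u_m$ be the ports of the face in cyclic order. Add a cycle $v_1v'_1\ldots v_mv'_m$ and the edges $u_iv_i$ and $u_iv'_i$. Given a balanced function, we can make the choices so that each of these faces has an even number of inactive ports. Going around the face, match the inactive ports $u_i$ alternately to $v_i$ and to $v'_i$. The rest of the cycle is either the whole cycle or a union of paths with even numbers of vertices, and thus it has a perfect matching. This gives (b).
\end{proof}

We use the extension of Kasteleyn's method to surfaces; see also~\cite{gl,cx}.

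\begin{theorem}[Tesler~\cite{tesler}]\label{thm-tesler}
Let $H$ be an edge-weighted graph drawn in a surface of Euler genus $g$. The sum of the products of the edge weights over all perfect matchings of $H$ is a linear combination of $2^g$ Pfaffians, explicitly determined by the drawing. In particular, if every weight is zero or a cube root of unity, then this sum can be computed exactly in time $2^{O(g)}|V(H)|^{O(1)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-quad}]
Let $D$, $a_e$ and $b$ be given by Lemma~\ref{lemma-linear}, let $\omega=e^{2\pi i/3}$, and let $H$ be one of the graphs from Lemma~\ref{lemma-gadgets}. For $z\in\ZZ_3^D$, give the edge $t(e,\varepsilon)$ weight $0$ if $e\in E(C)$ and $\varepsilon\ne\delta_\psi(e)$, and weight $\omega^{\varepsilon\, z\cdot a_e}$ otherwise. All other edges have weight $1$. Let $P(z)$ be the sum from Theorem~\ref{thm-tesler}. Then
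$$3^{-D}\sum_{z\in\ZZ_3^D}\omega^{-z\cdot b}P(z)$$
is the number of perfect matchings of $H$ whose function $x$ agrees with $\delta_\psi$ on $E(C)$ and satisfies $\sum_e x(e)a_e=b$. Hence, $\psi$ extends if and only if this number is positive for one of the $2^q$ graphs. We can forbid any value of any $x(e)$ by setting another weight to zero, and thus we can find an extension by fixing the values one at a time.
\end{proof}

\section{Regions and irrelevant edges}\label{sec-regions}

In this section and the next one, $G$ is a clean graph in a surface $\Sigma$. Following~\cite{dkt4}, let $s(l)=0$ for $l\le 4$, let $s(5)$, $s(6)$, $s(7)$ and $s(8)$ be $\frac{4}{4113}$, $\frac{72}{4113}$, $\frac{540}{4113}$ and $\frac{2184}{4113}$, respectively, and let $s(l)=l-8$ for $l\ge 9$. The function $s$ is convex, and thus $s(a)+s(b)\le s(a+b)$ for $a,b\ge 0$. Moreover, $l-8\le s(l)\le l$ for $l\ge 0$, and $0<s(l+1)-s(l)\le 1$ for $l\ge 4$.

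\begin{theorem}[{Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite[Theorems 1.3 and 4.1 and Corollary 5.3]{dkt4}}]\label{thm-crit}
There exists an integer $\kappa\ge 8$ with the following property. Let $K$ be a triangle-free graph without non-contractible $4$-cycles, with a $2$-cell drawing in a surface of Euler genus $\gamma$ with $r\ge 0$ cuffs. Let the cuffs be traced by cycles of total length $\ell$. Suppose that some $3$-coloring of these cycles does not extend to $K$, but extends to every proper subgraph containing them. Then
$$\sum_f s(|f|)\le \ell+\kappa(\gamma+r-1),$$
where the sum is over the faces of $K$. If the surface is a disk, then the sum is at most $s(\ell-2)$.
\end{theorem}

Let $G^\star$ be the dual graph, whose vertices are the faces of $G$ and whose edges correspond to the edges of $G$ not contained in rings. A \emph{region} is a face of a subgraph of $G$ that contains all rings and has no isolated vertices. Regions correspond to the connected subgraphs $R$ of $G^\star$: the region consists of the faces and edges of $G$ that appear in $R$, and of the vertices of $G$ all of whose incident edges appear in $R$.

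For a region $h$, let $G-h$ be the subgraph drawn outside of $h$, and let $|h|$ be the total length of the boundary walks of $h$. Cutting along these walks gives a surface $\Sigma_h$ with interior $h$ and a graph $G_h$ drawn in $\Sigma_h$, together with a natural map from $G_h$ to $G$. All homology groups have coefficients in $\ZZ_2$. Let
$$\beta(h)=\dim H_1(h)=1-\chi(\Sigma_h),$$
where $\chi$ is the Euler characteristic; the equality holds since $\Sigma_h$ has non-empty boundary. Note that $\beta(h)=0$ if and only if $h$ is a disk. Let $\eta=4\kappa$. The \emph{weight} of $h$ is
$$w(h)=\begin{cases}s(|h|)&\text{if $\beta(h)=0$,}\\ |h|+\eta(2\beta(h)-1)&\text{otherwise.}\end{cases}$$
The interior of $\Sigma$ is a region, and we write $w(\Sigma)$ and $\beta(\Sigma)$ for its parameters.

\begin{observation}\label{obs-positive}
Every region $h$ other than a $4$-face has weight at least $s(5)$.
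\end{observation}
\begin{proof}
Otherwise, $h$ is a disk and $|h|\le 4$. If the boundary of $h$ is a tree, then the closure of $h$ is a sphere, which is impossible since $\Sigma$ has a cuff. Hence, the boundary is a $4$-cycle, which bounds a face $f$ of $G$. If $f\ne h$, then $f$ and $h$ together again form a sphere.
\end{proof}

The next lemma is a version of~\cite[Lemma~5.2]{dkt6}. We include a proof, since we need a strict inequality and a weight that depends on the topology only through $\beta$.

\begin{lemma}\label{lemma-refine}
If some $3$-coloring of the rings does not extend to $G$, then $G$ has a subgraph $F$ that contains all rings and has no isolated vertices, such that the total weight of the faces of $F$ is less than $w(\Sigma)$.
\end{lemma}
\begin{proof}
Let $F$ be a minimal subgraph containing the rings to which the coloring does not extend. Exactly one component $K$ of $F$ is not a ring, and $K$ has minimum degree at least two. Let $\Sigma_K$ be obtained from a regular neighborhood of $K$ by gluing a disk to each boundary component that is not a cuff of $\Sigma$. These boundary components follow closed walks in $K$, which we call \emph{facial}. Let $\gamma$ be the Euler genus of $\Sigma_K$, let $r$ be the number of rings in $K$, let $\ell$ be their total length, and let $d=\gamma+r-1$. Every $4$-cycle of $K$ bounds a face of $G$, and thus also a face in $\Sigma_K$. By Theorem~\ref{thm-crit},
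\begin{equation}\label{eq-crit}
\sum_{W\text{ facial}} s(|W|)\le \ell+\kappa d.
\end{equation}

A facial walk of length at most four is a $4$-cycle, and thus it bounds a $4$-face of $G$. The walk runs along this face rather than along the other side of the cycle, as otherwise $K$ would consist of just this $4$-cycle. If $r=0$, then some facial walk has length at least five, since otherwise $K$ and its $4$-faces would form a closed surface contained in $\Sigma$. In this case, (\ref{eq-crit}) gives $d\ge 1$. Therefore, we always have $d\ge 0$, with equality exactly when $\Sigma_K$ is a disk.

If $\Sigma$ is a disk, then $d=0$ and $F=K$. By Theorem~\ref{thm-crit}, the total weight of the faces of $F$ is at most $s(\ell-2)<s(\ell)=w(\Sigma)$.

Suppose now that $\Sigma$ is not a disk. Let $f_1,\ldots,f_m$ be the faces of $F$ that are not disks, let $\WW$ be the set of facial walks of $K$ that run along them, and let $p=|\WW|$. We have $m\le p$ and $(d,p)\ne(0,0)$. The surface $\Sigma$ is obtained from $\Sigma_K$ by removing $p$ disks and gluing in $\Sigma_{f_1},\ldots,\Sigma_{f_m}$, and thus $\chi(\Sigma)=1-d-p+\sum_i\chi(\Sigma_{f_i})$. Since $2\beta-1=1-2\chi$, it follows that
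$$(2\beta(\Sigma)-1)-\sum_{i=1}^m(2\beta(f_i)-1)=2d+2p-m-1\ge 2d+p-1.$$
The rings outside of $K$ contribute equally to $w(\Sigma)$ and to the lengths of the faces $f_i$. Hence,
\begin{equation}\label{eq-gain}
w(\Sigma)-\sum_f w(f)\ge \ell-\sum_{W\notin\WW}s(|W|)-\sum_{W\in\WW}|W|+\eta(2d+p-1).
\end{equation}
If $(d,p)\ne(0,1)$, then $2d+p-1\ge (d+p)/2$. By (\ref{eq-crit}) and the inequality $|W|\le s(|W|)+8$, the right-hand side of (\ref{eq-gain}) is at least $-\kappa d-8p+2\kappa(d+p)>0$.

Finally, suppose that $(d,p)=(0,1)$, and let $\WW=\{W_0\}$. We have $|W_0|\ge 5$, since $W_0$ does not run along a $4$-face. As $\Sigma_K$ is a disk, Theorem~\ref{thm-crit} gives $s(|W_0|)\le s(\ell-2)$, so that $|W_0|\le\ell-2$, and
$$\sum_{W\ne W_0}s(|W|)\le s(\ell-2)-s(|W_0|)\le \ell-2-|W_0|.$$
The right-hand side of (\ref{eq-gain}) is therefore at least $2$.
\end{proof}

Let $M$ be a non-empty set of faces of $G$, none of which is a $4$-face. A \emph{cover} of $M$ is a set $\RR$ of pairwise disjoint regions such that each face of $M$ is contained in one of the regions and each region contains a face of $M$. Its weight is $w(\RR)=\sum_{h\in\RR}w(h)$. The interior of $\Sigma$ forms a cover, and thus a \emph{minimum cover}, one of the smallest possible weight, has weight at most $w(\Sigma)$.

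\begin{lemma}\label{lemma-free}
If $h$ belongs to a minimum cover $\RR$ of $M$, then every $3$-coloring of $G-h$ extends to a $3$-coloring of $G$.
\end{lemma}
\begin{proof}
We first show that $G_h$ is a clean graph in $\Sigma_h$. Suppose that a vertex $v$ in the boundary of $h$ has degree one in $G-h$. Add $v$ and its remaining edge to $h$, together with the other end of this edge if it would become isolated. This decreases $|h|$ by two and does not increase $\beta(h)$. By Observation~\ref{obs-positive}, the weight strictly decreases, which is a contradiction.

Hence, there is no such vertex, and the map from $G_h$ to $G$ is injective on the edges incident with each vertex. In particular, it sends each cycle to a closed walk that never immediately returns along the same edge. Consequently, $G_h$ is simple and triangle-free, and each $4$-cycle $Q$ of $G_h$ is mapped onto the boundary of a $4$-face $f$ of $G$.

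Suppose that $Q$ traces a cuff of $\Sigma_h$. Since $h$ contains a face of $M$, we have $h\neq f$. Thus, $h$ runs along the other side of the boundary of $f$, and this boundary is a component of $G-h$. A region disjoint from $h$ that contains $f$ must be equal to $f$, and so $f$ is not contained in any region of $\RR$. Adding the closure of $f$ to $h$ decreases both $|h|$ and $\beta(h)$, which is a contradiction.

Therefore, $Q$ has an edge in $h$, and $f\subset h$. The boundary of $f$ in $G_h$ shares this edge with $Q$ and has the same image in $G$. By the injectivity at each vertex, it is equal to $Q$. We conclude that $G_h$ is clean.

If some $3$-coloring of $G-h$ does not extend to $G$, then the corresponding coloring of the rings of $G_h$ does not extend to $G_h$. Apply Lemma~\ref{lemma-refine} to $G_h$. The faces of the resulting subgraph are disjoint regions of $G$ contained in $h$, of total weight less than $w(h)$. Replacing $h$ by those of them that contain a face of $M$ gives a cover of smaller weight, a contradiction.
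\end{proof}

\section{Cuts in immersed surfaces}\label{sec-cuts}

Let $M$ be as above and let $m=w(\Sigma)+|M|$. Our goal is to find a minimum cover of $M$ in time $2^{O(m)}n^{O(1)}$. An ordinary minimum cut in $G^\star$ does not suffice, since a region can sometimes shorten its boundary by absorbing handles of $\Sigma$. We will minimize the boundary in another surface, in which these handles are not available.

Inside each face $f\in M$, draw a new vertex $z_f$ and join it by an edge to a vertex in the boundary of $f$. Let $G^+$ be the resulting graph. We identify its faces with those of $G$. Regions are still the same subsets of $\Sigma$, and so a region containing $f\in M$ also contains $z_f$ and the new edge.

Delete from $G^+$ the edges dual to a spanning tree of $G^\star$, and then repeatedly delete vertices of degree one other than the vertices $z_f$. The resulting graph $T$ is connected, contains all rings and all vertices $z_f$, and has only one face, which is a disk. Let $B$ be the set of vertices of $T$ whose degree is not two. The set $T\setminus B$ is a union of open arcs, which we call \emph{segments}. Since $T$ has $|M|$ leaves and its cycle space has dimension $\beta(\Sigma)+1$, there are at most $3\beta(\Sigma)+2|M|=O(m)$ segments.

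Cut $\Sigma$ along $T$, and let $\Delta$ be the resulting polygon with its corners, which correspond to $B$, removed. Each segment contained in a ring gives one side of $\Delta$. Each other segment $\sigma$ gives two sides, which we denote by $\sigma^-$ and $\sigma^+$.

A \emph{pattern} is a directed multigraph $\Gamma$ whose edges are labeled by segments not contained in rings, together with a vertex $a_f$ of $\Gamma$ for each $f\in M$. Every cover $\RR$ determines a pattern as follows. Let $\Omega=\bigcup\RR$. The \emph{pieces} are the components of $\Omega\setminus T$, and the \emph{passages} are the components of $\Omega\cap\sigma$ for segments $\sigma$. The vertices of $\Gamma$ are the pieces. Each passage in $\sigma$ gives an edge labeled $\sigma$, directed from the piece adjacent to it at $\sigma^-$ to the piece adjacent to it at $\sigma^+$. The vertex $a_f$ is the piece containing the face $f$ of $G^+$. Since removing finitely many points does not disconnect a region, the components of $\Gamma$ correspond to the regions of $\RR$.

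\begin{lemma}\label{lemma-patterns}
In time $2^{O(m)}n^{O(1)}$, one can list $2^{O(m)}$ patterns of size $O(m)$ that include the pattern of every minimum cover of $M$.
\end{lemma}
\begin{proof}
A minimum cover has at most $|M|$ regions, each satisfying $|h|\le w(h)+8$. Hence, their total length is at most $w(\Sigma)+8|M|$. On each segment, every passage except for the last one ends in a vertex in the boundary of a region, and different passages end in different vertices. Thus, there are $O(m)$ passages.

Each passage gives two intervals in the boundary of $\Delta$. Group these intervals according to the adjacent pieces. The pieces are disjoint connected open subsets of a disk, and so this partition is non-crossing. Every piece is adjacent to a passage, since its region is connected and intersects a segment. Therefore, $\Gamma$ is determined by the number of passages in each segment and by the partition. The same holds for $a_f$, which is the piece adjacent to the passage ending in $z_f$.

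There are $2^{O(m)}$ ways to distribute $O(m)$ passages among $O(m)$ segments, and a cyclically ordered set of size $N$ has at most $4^N$ non-crossing partitions. We list all these choices, discarding those that fail to define some $a_f$.
\end{proof}

Consider any pattern. As long as two distinct edges have the same label and either the same tail or the same head, identify them, together with their other ends. Let $\Gamma'$ be the resulting graph; we keep the notation $a_f$ for the image of $a_f$. These identifications are Stallings foldings~\cite{stallings}. Each of them preserves the components, and is either a homotopy equivalence or merges two parallel edges. Hence, the map from $\Gamma$ to $\Gamma'$ is surjective on first homology.

Take a copy $\Delta_a$ of $\Delta$ for each vertex $a$ of $\Gamma'$. For each edge from $a$ to $b$ labeled $\sigma$, glue the side $\sigma^-$ of $\Delta_a$ to the side $\sigma^+$ of $\Delta_b$, in the same way as in $\Sigma$. Since no further folding is possible, each side is glued at most once. We obtain a (non-compact and possibly disconnected) $2$-manifold $S$ homotopy equivalent to $\Gamma'$, with a locally injective projection $\pi:S\to\Sigma$.

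For a face $f$ of $G^+$, let $(f,a)$ denote its copy in $\Delta_a$. We call these copies \emph{tiles}. Each edge in the boundary walk of a tile either lies in the boundary of $S$ or has a tile on its other side; in the latter case, the two tiles are \emph{adjacent}. For a set $U$ of tiles, let $\cut(U)$ be the number of edges of the boundary walks of the tiles in $U$ that do not have a tile of $U$ on the other side. The tiles $(f,a_f)$ for $f\in M$ are the \emph{sources}, and all other tiles $(f,a)$ with $f\in M$ are the \emph{sinks}. A set of tiles is \emph{feasible} if it contains all sources and no sinks.

Let $U$ be a feasible set with $\cut(U)$ minimum, and subject to that inclusion-wise minimal. It can be found by a maximum flow computation in the adjacency graph of the tiles, in which the sources are merged into one vertex, and the sinks and the boundary of $S$ into another. The \emph{blocks} are the components of the subgraph induced by $U$.

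\begin{lemma}\label{lemma-project}
The set $U$ contains at most one copy of each face, and each block contains a source. Consequently, the blocks project to the regions of a cover of $M$, and the region obtained from a block $A$ has length at most $\cut(A)$.
\end{lemma}
\begin{proof}
Let $n_f$ be the number of copies of $f$ in $U$, and let $U'$ be obtained from $U$ by removing all copies of the faces with $n_f\ge 2$. Since $n_f=1$ for $f\in M$, the set $U'$ is feasible.

We compare the contributions of the copies of an edge $e$ of $G^+$ to $\cut(U)$ and $\cut(U')$. The contribution of an edge of a ring clearly does not increase. Otherwise, let $f$ and $f'$ be the faces on the two sides of $e$, possibly equal. Adjacency across $e$ is a partial matching between the copies of these two sides, and thus $e$ contributes at least $|n_f-n_{f'}|$ to $\cut(U)$.
\begin{itemize}
\item If $n_f,n_{f'}\le 1$, then the contribution does not change.
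\item If $n_f\ne 1$ and $n_{f'}\ne 1$, then the new contribution is $0$.
\item If one of the numbers is $1$ and the other is at least $2$, then the new contribution is $1\le|n_f-n_{f'}|$.
\end{itemize}
Hence, $\cut(U')\le\cut(U)$, and $U'=U$ by minimality. Similarly, a block without a source could be removed without increasing the cut.

It follows that the blocks, with their adjacencies across the edges of $G$, project injectively to disjoint connected subgraphs of $G^\star$, each containing a face of $M$. Every edge in a boundary walk of the corresponding region is counted by the cut of the block.
\end{proof}

The key point is that this minimization does not make the regions more complicated.

\begin{lemma}\label{lemma-noworse}
If the pattern is that of a cover $\RR$, then the cover from Lemma~\ref{lemma-project} has weight at most $w(\RR)$.
\end{lemma}
\begin{proof}
Let $\Omega=\bigcup\RR$. Send each piece to its copy in $\Delta_a$, where $a$ is the image of the piece in $\Gamma'$, and send each passage to its copy in the corresponding pair of glued sides. This defines a continuous map $\iota:\Omega\setminus B\to S$ such that $\pi\circ\iota$ is the identity. For $h\in\RR$, let $S_h$ be the component of $S$ corresponding to $h$. Since the pieces are connected, every closed walk in $\Gamma$ is traced by a closed curve in $\Omega\setminus B$. As the foldings are surjective on homology, $\iota$ maps $H_1(h\setminus B)$ onto $H_1(S_h)$.

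For each $z\in B\cap\Omega$, the image under $\iota$ of a small punctured disk around $z$ is a neighborhood of a puncture of $S$. Fill these punctures, and only these, keeping the notation $S$ and $S_h$. The maps $\iota$ and $\pi$ extend to the added points, and $\pi$ remains locally injective. Filling a puncture replaces the first homology group by its quotient, and thus $\iota$ maps $H_1(h)$ onto $H_1(S_h)$. Hence,
\begin{equation}\label{eq-sh}
\dim H_1(S_h)\le\beta(h).
\end{equation}
For $f\in M$, the only copy of $z_f$ that has been added belongs to the source $(f,a_f)$. Therefore, every sink has a corner missing from $S$.

Fix $h\in\RR$, and let $h_1,\ldots,h_j$ be the regions obtained from the blocks in $S_h$. The tiles in $\iota(h)$ include all sources in $S_h$ and no sinks, and their cut is at most $|h|$. The cut is additive over the components of $S$, and so the choice of $U$ and Lemma~\ref{lemma-project} give
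\begin{equation}\label{eq-length}
\sum_{i=1}^j|h_i|\le|h|.
\end{equation}

Next, we show that
\begin{equation}\label{eq-beta}
\sum_{i=1}^j\beta(h_i)\le\beta(h).
\end{equation}
Let $L$ be the $2$-complex dual to the tiling of $S_h$. Its vertices are the tiles, its edges are the adjacencies, and it has one $2$-cell for each copy of a vertex of $G^+$ that lies in the interior of $S_h$. It is a deformation retract of $S_h$. Let $L_U$ be the subcomplex induced by the tiles of $U$. The region $h_i$ deformation retracts to the analogous dual complex in $\Sigma$. By Lemma~\ref{lemma-project}, this complex is obtained from a component of $L_U$ by possibly adding further $2$-cells. Hence, $\sum_i\beta(h_i)\le\dim H_1(L_U)$. In view of (\ref{eq-sh}), it suffices to prove that the map $H_1(L_U)\to H_1(L)$ is injective.

Let $c$ be a $1$-cycle in $L_U$ that is the boundary of a set $Y$ of $2$-cells of $L$. View $Y$ as a set of interior vertices of the tiling. An edge of the tiling is then dual to an edge of $c$ if and only if exactly one of its ends belongs to $Y$. We claim that all tiles incident with vertices of $Y$ belong to $U$.

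Suppose that a tile outside of $U$ is incident with a vertex of $Y$, and let $Q$ be its component in the adjacency graph of the tiles outside of $U$. No edge in the boundary of a tile of $Q$ is dual to an edge of $c$. Walking along these boundaries, we see that all corners of all tiles of $Q$ belong to $Y$, and thus they are interior points of $S_h$. Consequently, $Q$ contains no sink and has no edge in the boundary of $S_h$. Moreover, $Q$ is adjacent to $U$, since $S_h$ is connected and contains a source. Hence, $U\cup Q$ is feasible and $\cut(U\cup Q)<\cut(U)$, a contradiction.

Therefore, all $2$-cells of $Y$ belong to $L_U$, and $c$ is a boundary in $L_U$. This proves (\ref{eq-beta}).

If $\beta(h)=0$, then all regions $h_i$ are disks by (\ref{eq-beta}), and (\ref{eq-length}) gives $\sum_i s(|h_i|)\le s(|h|)$. If $\beta(h)\ge 1$, then the sum of $2\beta(h_i)-1$ over the regions $h_i$ that are not disks is at most $2\beta(h)-1$, and we use (\ref{eq-length}) together with $s(l)\le l$. In either case, $\sum_i w(h_i)\le w(h)$. The lemma follows by summing over $h\in\RR$.
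\end{proof}

Computing the cover from Lemma~\ref{lemma-project} for each pattern from Lemma~\ref{lemma-patterns} and keeping the lightest one, we obtain the following.

\begin{corollary}\label{cor-cover}
A minimum cover of $M$ can be found in time $2^{O(w(\Sigma)+|M|)}n^{O(1)}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm-reduce}]
The surface $\Sigma$ has at most $\ell$ cuffs, and thus $w(\Sigma)=O(g+\ell)$. Let $N=\lfloor w(\Sigma)/s(5)\rfloor+1$. If fewer than $N$ faces of $G$ are not $4$-faces, then we return $G$.

Otherwise, let $M$ consist of any $N$ such faces, and find a minimum cover of $M$ using Corollary~\ref{cor-cover}. Its weight is at most $w(\Sigma)$, and so by Observation~\ref{obs-positive}, it has fewer than $N$ regions. Hence, one of its regions $h$ contains two faces of $M$, and thus also an edge $e$ incident with two distinct faces.

Given a $3$-coloring of $G-e$, we can restrict it to $G-h$ and extend the restriction to $G$ by Lemma~\ref{lemma-free}. Since the rings are contained in $G-h$, the same colorings of the rings extend to $G$ and to $G-e$. The graph $G-e$ is clean, as the deletion merges two disks into a disk and creates no cycle. We replace $G$ by $G-e$ and repeat. The number $N$ does not change, and there are at most $|E(G)|$ iterations.
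\end{proof}

\section{Coloring graphs in surfaces}\label{sec-final}

It remains to deal with $4$-cycles that do not bound faces. They cannot be ignored, since long chains of non-contractible $4$-cycles allow minimal obstructions to have arbitrarily many $5$-faces~\cite{dkt4}. We confine such chains to planar subproblems with a bounded number of precolored vertices.

A \emph{fragment} consists of
\begin{itemize}
\item a triangle-free graph with a $2$-cell drawing in a closed surface,
\item a non-empty finite set of points, called \emph{holes}, in its faces, and
\item for each hole, a set of between one and eight \emph{special} edges incident with the face containing this hole.
\end{itemize}
The ends of the special edges are the \emph{terminals}. A fragment is \emph{small} if its surface is the sphere and it has at most two holes. A $4$-cycle is \emph{ordinary} if it contains no special edge, and it is \emph{essential} if it does not bound a disk containing at most one hole.

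\begin{lemma}\label{lemma-fragments}
Let $G$ be a triangle-free graph with at least one edge and with a $2$-cell drawing in a closed surface of Euler genus $g$, and let $P$ be a set of $k\ge 1$ of its vertices. In polynomial time, one can find a set $P'\supseteq P$ of $O(g+k)$ vertices and a collection of fragments whose terminals are copies of vertices of $P'$, such that
\begin{itemize}
\item[(a)] the fragments have Euler genus at most $g$, and $O(g+k)$ holes in total,
\item[(b)] in each fragment that is not small, every ordinary $4$-cycle bounds a face, and
\item[(c)] a coloring of $P'$ extends to a $3$-coloring of $G$ if and only if, for each fragment, the corresponding coloring of its terminals extends to a $3$-coloring of the fragment.
\end{itemize}
\end{lemma}
\begin{proof}
Turn $G$ into a fragment by choosing for each vertex of $P$ an incident special edge, and placing a hole in a face incident with this edge.

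To \emph{cut} a fragment along an ordinary $4$-cycle, we cut its surface along this cycle and cap each new boundary component by a disk. We place a new hole in each cap, and declare the four or eight edges around the cap to be special for this hole. The result is one or two fragments. Their graphs are simple and triangle-free, since they map to the original graph injectively on the edges incident with each vertex. All copies of a vertex that has been split by a cut are terminals. Hence, if $P'$ is the set of vertices of $G$ whose copies are terminals, then (c) holds after any sequence of cuts. We proceed in three phases.

In the first phase, we cut along essential ordinary $4$-cycles as long as there are any. For a fragment of Euler genus $\gamma$ with $c$ holes, let $\mu=\max(0,4\gamma+2c-5)$. Note that $\mu=0$ only for small fragments, and that these have no essential cycles.
\begin{itemize}
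\item A cut along a one-sided cycle decreases $\gamma$ by one and increases $c$ by one.
\item A cut along a two-sided non-separating cycle decreases $\gamma$ by two and increases $c$ by two.
\item A cut along a separating essential cycle produces two fragments, neither of them small, and the sum of their values of $\mu$ is $4\gamma+2(c+2)-10=\mu-1$.
\end{itemize}
In each case, the sum of $\mu$ over all fragments decreases. Thus, there are at most $4g+2k$ cuts, and $O(g+k)$ holes in total.

In the second phase, we consider one by one the holes $x$ that belong to non-small fragments at the end of the first phase. If some ordinary $4$-cycle bounds a disk containing $x$ and no other hole, then we choose such a cycle $Q$ whose disk is inclusion-wise maximal, and cut along $Q$. One of the resulting fragments is small. The other one can be viewed as the original fragment in which the interior of the disk has been erased, the edges of $Q$ have become special, and the new hole is placed at $x$. Its ordinary $4$-cycles were ordinary before the cut, and they bound disks with the same holes as before. By the maximality of the chosen disk, none of them bounds a disk whose only hole is $x$. This phase at most triples the number of holes, and so (a) holds and $|P'|=O(g+k)$.

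Now every ordinary $4$-cycle in a non-small fragment bounds a disk without holes. The interior of such a disk contains no special edges and no terminals. In the third phase, we erase this interior whenever it is not a face. This preserves (c), since every $3$-coloring of a $4$-cycle bounding the outer face of a triangle-free plane graph extends to the whole graph~\cite{gimbel}. When no such disk remains, (b) holds.

There are polynomially many $4$-cycles, and the disks they bound can be recognized by cutting and computing Euler characteristics. Hence, all three phases take polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We treat the components of $G$ separately. Thus, we can assume that $G$ is connected and has an edge. Its rotation system describes a $2$-cell drawing in a closed surface of Euler genus at most $g$. We can also assume that $k\ge 1$, by precoloring an arbitrary vertex if necessary.

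Apply Lemma~\ref{lemma-fragments} to the set $P$ of precolored vertices. Go over the $2^{O(g+k)}$ colorings of $P'$ that extend $\psi$ and give different colors to the ends of every special edge. For each of them, it suffices to test the $O(g+k)$ fragments one by one. A small fragment is a triangle-free planar graph with at most $32$ terminals, and we test it using Theorem~\ref{thm-fixed}.

Consider a fragment that is not small. Replace each special edge $uv$ by a new cuff traced by a ring $r_0r_1\ldots r_{11}$, together with the edges $ur_0$, $ur_3$, $vr_6$ and $vr_9$. Give $r_0$ and $r_3$ the two colors different from the color of $u$, and give $r_6$ and $r_9$ the two colors different from the color of $v$. Extend this to a $3$-coloring of the ring. The colors of the rings force the prescribed colors on the terminals. Hence, the coloring of the rings extends to the new graph if and only if the coloring of the terminals extends to the fragment.

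The new drawing is $2$-cell, and every cycle through a new vertex has length at least five. Thus, each $4$-cycle is an ordinary $4$-cycle of the fragment, and by Lemma~\ref{lemma-fragments}(b), it bounds a face. Therefore, the new graph is clean, and its rings have total length $O(g+k)$.

Apply Theorem~\ref{thm-reduce} and cap the cuffs by disks. We obtain a graph with a $2$-cell drawing in a closed surface of Euler genus at most $g$, in which all but $O(g+k)$ faces are $4$-faces and the precolored subgraph has $O(g+k)$ components. Theorem~\ref{thm-quad} decides whether the precoloring extends. Each test takes time $2^{O(g+k)}n^{O(1)}$, and so does the whole algorithm.
\end{proof}

\end{document}
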